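\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{A Never-Empty Confidence Set That Costs Nothing\\ When the Model Fits the Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies inference in partially identified models that may be misspecified. The parameter can be a vector, a subvector, or a functional, and the model can place any number of restrictions on a normally distributed reduced form. Suppose that the set of reduced forms allowed by the model is convex, or that its inward curvature is bounded and the sample is large. Then every conventional confidence set with bounded critical values has an extension with these properties:
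\begin{itemize}
\item It covers each point of a pseudotrue identified set, however badly the model is misspecified.
\item It \emph{equals} the conventional set in every sample whose estimated identified set is nonempty.
\item It is never empty, and sampling error bounds its size from above and from below.
\end{itemize}
For linear models, an explicit version needs no tuning, adapts to which restrictions are violated, and remains uniformly valid without normality or known covariance. In every linear moment inequality model with testable implications, the extension even permits a strict reduction of the least favorable critical value. This answers a question of \citet{Stoye20}. Without a curvature condition, or with the previously used definition of the pseudotrue set, such an extension need not exist.
\end{abstract}

\section{Introduction}

A confidence set for a partially identified parameter usually collects the values at which a test fails to reject the model. If the model is false, few values or none survive. The researcher then sees an empty set, or a small one that is easily mistaken for precise inference.\footnote{See \citet{PT11} and the survey by \citet{Molinari20}.}

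The remedy is to cover a pseudotrue identified set, which exists whether or not the model holds. \citet{AK24} do so for general moment inequalities. Their procedure has several tuning parameters and enlarges a conventional confidence set, also in samples that the model fits. \citet{KM24} obtain robust inference in incomplete discrete outcome models by replacing inequality tests with a score test. \citet{Stoye20} finds something more surprising for a scalar with one lower and one upper bound. There, a never-empty interval can be shorter than conventional ones in well-behaved samples, because the added coverage can be traded for a lower critical value. His argument rests on the bivariate normal distribution, and he leaves open whether this trade is available more generally.

The underlying question is whether a researcher whose model fits the data must pay for protection against misspecification. I show that she need not. For convex models and for regular nonlinear ones, I construct confidence sets with the following features:
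\begin{itemize}
\item They cover the pseudotrue identified set pointwise, uniformly over all degrees of misspecification.
\item They coincide with a conventional set of the researcher's choice, at the same nominal level, whenever the estimated identified set is nonempty.
\item They are never empty or spuriously small.
\end{itemize}
Take a linear model with $k$ estimated moments, target coverage of $95\%$, and the confidence set of \citet{CS23}. The simplest version of the proposal reads as follows.
\begin{itemize}
\item If some parameter value satisfies all sample restrictions, report the conventional $95\%$ set unchanged.
\item Otherwise, add every value at which the quasi-likelihood ratio statistic is within the $97.5\%$ quantile of $\chi^2_k$ of its minimum.
\end{itemize}
This looks like a pre-test that ignores its own error, but its coverage is at least $95\%$. A refined version replaces both $k$ and $97.5\%$ by what one would use knowing which restrictions are violated.

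Two observations drive the result. First, a sample that fits a convex model is less likely under the true mean than under the projection of that mean onto the model. Errors in such samples are therefore controlled by the conventional procedure's own guarantee. Second, when the model is close to failing, a conventional procedure commits a substantial share of its errors in samples that do \emph{not} fit. That share can be reassigned.

Several ingredients are known. The change of measure is the dominating point argument from large deviations \citep{Ney83,Csiszar84}. Tests with data-dependent degrees of freedom are due to \citet{AM20} and \citet{CS23}. The refined version uses the intersection-union principle \citep{Berger82} and, like \citet{HSS22}, the optimality conditions of an estimated program. In related work, \citet{Hounyo26} studies uniform inference after a refuted model has been relaxed, and \citet{CD24} study conventional intervals conditional on passing a symmetric specification test. I am not aware of an earlier procedure for a general class of models that is robust and leaves the conventional set unchanged whenever the model fits.

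Section \ref{sec:general} gives the general result and its limits. Section \ref{sec:linear} treats linear models, Section \ref{sec:numerical} illustrates, and Section \ref{sec:conclusion} concludes. Proofs are in the Appendix.

\section{A Misspecification-Adaptive Confidence Set}\label{sec:general}

The researcher observes a reduced form estimator $Y\sim N(\mu,\Sigma)$ in $\R^k$. Until Theorem \ref{thm:asy}, the positive definite matrix $\Sigma$ is known; think of it as proportional to $1/n$. Geometric notions refer to $\ip{x}{y}=x'\Sigma^{-1}y$, so the distance $d(y,B)$ from a point to a set is measured in standard errors. Fix $\alpha\in(0,1/2)$. Let $z_\alpha=\Phi^{-1}(1-\alpha)$, and define $q_{k,\beta}>0$ by $\Pr(\chi^2_k>q_{k,\beta}^2)=\beta$.

For each $\theta\in\Theta$, the model specifies a nonempty closed set $C_\theta$ of reduced forms compatible with $\theta$. Nuisance parameters are absorbed into $C_\theta$. Define
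\[
\Theta_I(m)=\{\theta:m\in C_\theta\},\qquad K=\bigcup_{\theta\in\Theta}C_\theta .
\]
The model is correctly specified if $\mu\in K$. It \emph{fits the sample} if $Y\in K$, that is, if the estimated identified set $\Theta_I(Y)$ is nonempty.

\begin{assumption}\label{as:1}
$K\ne\R^k$ is closed, and there is $\rho\in(0,\infty]$ such that, for every $x\notin K$ and every point $m_0\in K$ nearest to $x$,
\[
\ip{x-m_0}{m-m_0}\le \frac{\|x-m_0\|\,\|m-m_0\|^2}{2\rho}\qquad\text{for all } m\in K .
\]
\end{assumption}

This is the positive reach condition of \citet{Federer59}. It holds with $\rho=\infty$ for every closed convex $K$. That case includes intersection bounds, linear moment inequalities with nuisance parameters \citep{ARP23,CS23}, and linear systems with known coefficients \citep{FSST23}. The sets $C_\theta$ need not be convex, so $\theta$ may be a nonlinear functional. For a fixed nonconvex model of positive reach, $\rho$ grows like $\sqrt n$.\footnote{For example, let $C_\theta=\{m:m\le g(\theta)\}$ with $\Theta$ compact and convex and $Dg$ Lipschitz, and let $\Theta_I(\cdot)$ be Lipschitz on $K$ in Hausdorff distance. Take $\theta_0\in\Theta_I(m_0)$ and $\nu=\Sigma^{-1}(x-m_0)$. The first-order conditions for $m_0$ give $\nu\ge0$, $\nu'(g(\theta_0)-m_0)=0$, and $\nu'Dg(\theta_0)(\theta-\theta_0)\le0$ on $\Theta$. Choosing $\theta\in\Theta_I(m)$ closest to $\theta_0$ yields $\nu'(m-m_0)\le\nu'(g(\theta)-g(\theta_0))\le\text{const}\cdot|\nu||m-m_0|^2$ in Euclidean norms, which is Assumption \ref{as:1}.}

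The pseudotrue identified set is the minimum distance estimand
\[
\Theta^*(\mu)=\arg\min_{\theta\in\Theta} d(\mu,C_\theta).
\]
It is never empty, and it equals $\Theta_I(\mu)$ under correct specification. It also minimizes Kullback--Leibler divergence in this normal model. A yardstick for the size of a confidence set is
\[
\hat\Theta[c]=\bigcup_{m:\,\|m-Y\|\le c}\Theta^*(m),
\]
which collects the pseudotrue sets of all reduced forms within $c$ standard errors of the estimate. Coverage events are assumed measurable throughout.

\begin{definition}
A confidence set $CS$ has \emph{robust coverage} $1-\alpha$ if $\Pr_\mu(\theta\in CS)\ge1-\alpha$ for all $\mu\in\R^k$ and all $\theta\in\Theta^*(\mu)$. A confidence set $CS_0$ is \emph{conventional} if $\Pr_\mu(\theta\in CS_0)\ge1-\alpha$ for all $\theta$ and all $\mu\in C_\theta$ and if, for some $0\le\underline c\le\bar c<\infty$,
\[
\{\theta:d(Y,C_\theta)\le\underline c\}\subseteq CS_0\subseteq\{\theta:d(Y,C_\theta)\le\bar c\}.
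\]
\end{definition}

The last display just asks for bounded critical values. It holds for least favorable tests and, in linear models, for the tests of \citet{RSW14} and \citet{CS23}.

The key constant is the share of its error budget that $CS_0$ uses in samples that fit, when the mean is on the edge of the model. Let $\kappa$ be any number such that
\begin{equation}\label{eq:kappa}
\Pr\nolimits_{m_0}(Y\in K,\ \theta\notin CS_0)\le\kappa\alpha
\end{equation}
for all $\theta$ and all $m_0\in C_\theta$ that are nearest in $K$ to some point outside $K$.

\begin{lemma}\label{lem:kappa}
Let Assumption \ref{as:1} hold and let $CS_0$ be conventional.
\begin{enumerate}
\item[(a)] One may take $\kappa=1-\pi_\rho/\alpha$, where $\pi_\rho$ depends only on $(k,\bar c,\rho)$ and increases to $\pi_\infty=\Phi(-\bar c)$ as $\rho\to\infty$.
\item[(b)] If $K$ is convex and $CS_0=\{\theta:d(Y,C_\theta)\le c_\theta\}$ with nonrandom $c_\theta$, one may take $\kappa=1/2$.
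\end{enumerate}
\end{lemma}

\begin{definition}\label{def:MA}
Given $\beta\in(0,1)$ and $b=q_{k,\beta}$, set $CS_{MA}=CS_0$ if $Y\in K$ and $CS_{MA}=CS_0\cup\hat\Theta[b]$ otherwise.
\end{definition}

\begin{theorem}\label{thm:general}
Let Assumption \ref{as:1} hold, let $CS_0$ be conventional, and suppose that
\begin{equation}\label{eq:budget}
\beta+\kappa\alpha\exp(2b^4/\rho^2)\le\alpha .
\end{equation}
Then $CS_{MA}$ has robust coverage $1-\alpha$, and in every sample
\[
\hat\Theta[\min\{\underline c/2,b\}]\subseteq CS_{MA}\subseteq\hat\Theta[\max\{\bar c,b\}].
\]
Condition \eqref{eq:budget} can be met whenever $\rho$ exceeds a finite threshold that depends only on $(k,\alpha,\bar c)$. If $K$ is convex, it is met by $\beta=(1-\kappa)\alpha$, and $\underline c/2$ may be replaced by $\underline c$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:general}.
\end{proof}

The first inclusion rules out emptiness and spurious precision. The second shows that the set remains informative. If $K$ is convex and $\Theta_I(\cdot)$ is Lipschitz on $K$, it puts $CS_{MA}$ within Hausdorff distance $O_P(n^{-1/2})$ of $\Theta^*(\mu)$, uniformly in $\mu$.

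\begin{remark}\label{rem:qlr}
For convex $K$, one may replace $\hat\Theta[b]$ in Definition \ref{def:MA} by
\[
\{\theta:d(Y,C_\theta)^2-d(Y,K)^2\le b^2\}.
\]
Appendix \ref{app:general} shows that this set contains $\hat\Theta[b]$ and shrinks at the same rate. With $\kappa=1/2$, this is the recipe in the Introduction. In linear models, its only extra cost is one quadratic program for $d(Y,K)$.
\end{remark}

\begin{remark}
As in the rest of this literature, coverage is unconditional, and a pseudotrue value is of interest only to the extent that the closest version of the model is. Nothing is claimed conditionally on $Y\in K$.
\end{remark}

Two features of the setup cannot simply be dropped. One is the curvature condition. The other is the target, which differs from the one in \citet{AK24} and \citet{Stoye20}. These authors minimize the largest studentized violation. With two bounds $\mu_L>\mu_U$ whose estimators have standard errors $(\sigma_L,\sigma_U)$, this gives $\theta^\circ=(\sigma_U\mu_L+\sigma_L\mu_U)/(\sigma_L+\sigma_U)$. It agrees with $\Theta^*$ if $\sigma_L=\sigma_U$, but not in general.

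\begin{theorem}\label{thm:limits}
\begin{enumerate}
\item[(a)] Let $K$ be nonconvex and equal to the closure of its interior, and let $\Theta=K$ and $C_\theta=\{\theta\}$. There is $\mu\notin K$ such that, for all small enough $\alpha$, some conventional set satisfies $\Pr_\mu(Y\in K,\ \theta\notin CS_0)>\alpha$ for \emph{every} $\theta$. No definition of the pseudotrue value then admits a robust set that equals $CS_0$ on $K$.
\item[(b)] Let $C_\theta=\{m:m_L\le\theta\le m_U\}$. Suppose that, for every $\Sigma$, a confidence set excludes all $\theta<Y_L-c\sigma_L$ whenever $Y_L\le Y_U$, where $c>0$ is fixed. Then its infimal coverage of $\theta^\circ$ over $(\mu,\Sigma)$ is at most $\Phi(c/2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:general}.
\end{proof}

Theorem \ref{thm:general} and part (a) show that, among models that are the closure of their interior, convexity is exactly the condition under which robustness is free for all parameters, levels, and conventional procedures. If $K$ is a nonconvex cone, the failure persists at every sample size. Part (b) applies to the $95\%$ set of \citet{CS23} with $c=2.45$. Any extension that leaves this set unchanged on $K$ has worst-case coverage of $\theta^\circ$ below $89\%$.

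\section{Sharper Results for Linear Models}\label{sec:linear}

When the model does not fit, $CS_{MA}$ uses $k$ degrees of freedom and a raised confidence level. In linear models, both can be avoided.

\begin{assumption}\label{as:2}
$K\neq\R^k$ and all $C_\theta$ are polyhedra, and $K$ has nonempty interior.\footnote{If the model implies equalities, first project $Y$ onto the affine hull of $K$ and work in that space. This does not change the target.}
\end{assumption}

I first restate the refined conditional chi-squared (RCC) test of \citet{CS23} as a $p$-value. Let $B$ be a nonempty polyhedron. For $y\in B$, set $p(y;B)=1$. Otherwise, write $y=q+xu$, where $q$ is the projection of $y$ onto $B$, $x>0$, and $\|u\|=1$. Let $r$ be the rank of the constraints active at $q$. If $r=1$, let $\tau\in[0,\infty]$ be the supremum of all $s\ge0$ such that the ball with center $q-su$ and radius $s$ lies in $B$. Set
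\[
p(y;B)=\begin{cases}\Phi(-x)/\Phi(\tau)&\text{if } r=1,\\ \Pr(\chi^2_r\ge x^2)&\text{if } r\ge2.\end{cases}
\]
Note that
\begin{equation}\label{eq:pbounds}
\Phi(-x)\le p(y;B)\le\Pr(\chi^2_k\ge x^2).
\end{equation}
The RCC set $\{\theta:p(Y;C_\theta)\ge\alpha\}$ is conventional, with $\underline c=z_\alpha$ and $\bar c=q_{k,\alpha}$.

Let $\Pi$ be the projection onto $K$. For a nonempty face $G$ of $K$, let $\Lambda_G$ be the normal cone of $K$ on the relative interior of $G$. Call $G+\Lambda_G$ the \emph{cell} of $G$; the cells cover $\R^k$ and have disjoint interiors. We have $\theta\in\Theta^*(m)$ if and only if $\Pi m\in C_\theta$, which holds if and only if $m$ lies in one of the polyhedra
\[
N_{\theta,G}=(C_\theta\cap G)+\Lambda_G .
\]
The face $G=K$ gives $C_\theta$. A proper face describes a pattern of violated testable implications. For proper $G$, let $y_G$ be the projection of $y$ onto the affine hull of $G$. Let $\delta_G(y)$ be the distance from $y-y_G$ to $\operatorname{span}(\Lambda_G)\setminus\Lambda_G$. It measures how clearly the data display that pattern.

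\begin{definition}\label{def:FA}
Given $a>0$ and $\beta\in(0,\alpha)$, let $\alpha_G(y)=\alpha$ if $\delta_G(y)\ge a$ and $\alpha_G(y)=\beta$ otherwise. The face-adaptive set is $CS_{FA}=CS_0$ if $Y\in K$, and otherwise
\[
CS_{FA}=CS_0\cup\bigl\{\theta:\ p(Y;N_{\theta,G})\ge\alpha_G(Y)\text{ for some proper face $G$ that meets } C_\theta\bigr\}.
\]
The \emph{default version} takes $CS_0$ to be the RCC set, $a=1$, and $\beta=\alpha/4$.
\end{definition}

As a benchmark, let $CS_G(\gamma)$ be the level $1-\gamma$ RCC set computed within the affine hull of $G$, with data $Y_G$ and model sets $C_\theta\cap G$. It would be used by a researcher who knew which testable implications fail.

\begin{theorem}\label{thm:linear}
Let Assumption \ref{as:2} hold, let $CS_0$ be conventional, and suppose that
\begin{equation}\label{eq:budget2}
(\alpha-\beta)(2\Phi(a)-1)\ge\kappa\alpha .
\end{equation}
Such $(a,\beta)$ always exist. The RCC set admits $\kappa=1/2$, so the default version qualifies in every model. With $b=q_{k,\beta}$, the following hold.
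\begin{enumerate}
\item[(i)] $CS_{FA}$ has robust coverage $1-\alpha$.
\item[(ii)] In every sample, $\hat\Theta[\min\{\underline c,z_\alpha\}]\subseteq CS_{FA}\subseteq\hat\Theta[\max\{\bar c,b\}]$.
\item[(iii)] If the closed ball of radius $\max\{a,b,\bar c\}$ around $Y$ lies in the interior of the cell of a proper face $G$, then
\[
CS_G(\alpha)\subseteq CS_{FA}\subseteq CS_G\bigl(\alpha\,\Phi(\delta_G(Y))\bigr).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:linear}.
\end{proof}

For every fixed $\mu\notin K$ outside a null set, the premise of (iii) holds with probability approaching one, and $\Phi(\delta_G(Y))\to1$. Thus $CS_{FA}$ is the conventional set when the model fits and approaches the benchmark when it clearly does not. Where $C_\theta\cap G$ is locally a half-space or an affine subspace, the benchmark inverts the one-sided $z$-test or the Wald test, at the unadjusted level $\alpha$.

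\begin{remark}
The default constants depend on neither the model nor the sample size, and no simulation is needed. Each face whose cell is within distance $b$ of $Y$ requires one quadratic program per $\theta$. Under (iii) there is one such face, but in the worst case there are exponentially many. Remark \ref{rem:qlr} is then the fallback.
\end{remark}

The proof explains the second level $\beta$. At distance $t$ from the model, errors in samples that fit have probability at most $\kappa\alpha e^{-t^2/2}$. Using level $\beta$ when the violation is shallow saves at least $(\alpha-\beta)(2\Phi(a)-1)e^{-t^2/2}$. The two terms carry the same factor, so a single choice of constants works for all $t$ and in all dimensions.

Theorem \ref{thm:linear} leaves the conventional component as it is. The next result shows that, for the least favorable test, this component can always be shrunk. Consider the inequalities $m\le A\theta+B\eta$, where $\theta$ and the nuisance parameter $\eta$ are unrestricted. Then $C_\theta=C+A\theta$ for the polyhedral cone $C=\R^k_-+\operatorname{col}(B)$. The least favorable critical value $c_0$ solves $\Pr_0(d(Y,C)>c_0)=\alpha$.

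\begin{theorem}\label{thm:spend}
In this model, suppose that $K\ne\R^k$. There is $c<c_0$ such that Definition \ref{def:FA}, applied with $CS_0=\{\theta:d(Y,C_\theta)\le c\}$ and $(a,\beta)=(1,\alpha/4)$, yields robust coverage $1-\alpha$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:spend}.
\end{proof}

This $CS_0$ undercovers by itself even under correct specification. Hence the trade found by \citet{Stoye20} is available for any number of inequalities and parameters and for any covariance matrix. The theorem does not quantify the reduction.

It remains to drop normality and known covariance. Let $W_1,\dots,W_n$ be i.i.d.\ from $P$, with mean $\mu_P$ and covariance $\Sigma_P$. Define $\Pi$ and $\Theta^*(P)$ in the metric of $\Sigma_P$. Under fixed misspecification, estimating this metric has a first-order effect, as in \citet{HI03}. To account for it, set
\[
\nu_P=\Sigma_P^{-1}(\mu_P-\Pi\mu_P),\qquad \Omega_P=\operatorname{Var}_P\bigl[(W-\mu_P)\{1-\nu_P'(W-\mu_P)\}\bigr].
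\]
Let $\hat\Sigma$, $\hat\nu$, and $\hat\Omega$ be the sample analogs. The \emph{feasible set} is the default version of $CS_{FA}$ with $(Y,\Sigma)$ replaced by $(\bar W,\hat\Sigma/n)$. The only exception is that the $p$-values for proper faces are computed in the metric of $\hat\Omega/n$; the polyhedra $N_{\theta,G}$ and the depths $\delta_G$ still use $\hat\Sigma/n$. If $\bar W\in K$, the feasible set is the usual feasible RCC set.

\begin{theorem}\label{thm:asy}
Let Assumption \ref{as:2} hold with $C_\theta=\{m:Dm\le g(\theta)\}$ for a fixed matrix $D$. Fix $\epsilon>0$. Let $\mathcal P$ contain all $P$ such that $E_P|W|^{4+\epsilon}\le1/\epsilon$ and all eigenvalues of $\Sigma_P$ and $\Omega_P$ are at least $\epsilon$. Then the feasible set satisfies
\[
\liminf_{n\to\infty}\ \inf_{P\in\mathcal P}\ \inf_{\theta\in\Theta^*(P)}P(\theta\in CS_{FA})\ge1-\alpha .
\]
If $\{(\theta,m):m\in C_\theta\}$ is a polyhedron, the Hausdorff distance between $CS_{FA}$ and $\Theta^*(P)$ is $O_P(n^{-1/2})$ uniformly over $\mathcal P$.
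\end{theorem}
\begin{proof}
See Appendix \ref{app:asy}.
\end{proof}

No constraint qualification, strict complementarity, or bound on the width of the identified set is needed.

\section{Numerical Illustration}\label{sec:numerical}

Let $Y_1$ and $Y_2$ estimate two lower bounds on a scalar and let $Y_3$ estimate an upper bound, with $\Sigma=I$ and $\alpha=.05$. Then $K=\{m:m_1\le m_3,\ m_2\le m_3\}$ has three proper faces. Table \ref{tb:1} evaluates the default version in five samples. The last column shows the interval of \citet{Stoye20} in those samples where the second lower bound is irrelevant and can be deleted.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
$Y$ & model fits & RCC & $CS_{FA}$ & two-bound interval\\
\midrule
$(0,-8,1)$ & yes & $[-1.65,2.65]$ & $[-1.65,2.65]$ & $[-1.64,2.64]$\\
$(0,0,4)$ & yes & $[-1.73,5.64]$ & $[-1.73,5.64]$ & --\\
$(0.1,-8,-0.1)$ & no & $[-1.58,1.58]$ & $[-1.77,1.77]$ & $[-1.54,1.54]$\\
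$(1.7,-8,-1.7)$ & no & $[-0.33,0.33]$ & $[-1.39,1.39]$ & $[-1.39,1.39]$\\
$(5,5,-10)$ & no & $\emptyset$ & $[-1.13,1.13]$ & --\\
\bottomrule
\end{tabular}
\caption{Nominal $95\%$ confidence sets with two lower bounds and one upper bound.}
\label{tb:1}
\end{table}

In the first two rows, robustness costs nothing. In the fourth, the conventional interval is spuriously short, and in the fifth it is empty. There, $CS_{FA}$ is the $95\%$ Wald interval that pools the two, respectively three, conflicting estimators.

The third row shows where the price is paid, namely in samples that barely fail to fit. Part of it is due to using $\kappa=1/2$ for all models. With only two independent bounds of equal precision, the left side of \eqref{eq:kappa} is at most $2\int_{z_\alpha}^\infty\phi(x)\Phi(-x)\,dx=\alpha^2$. One may then take $(a,\beta)=(.16,.03)$, and the interval for the estimates $(0.1,-0.1)$ becomes $[-1.58,1.58]$.

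\section{Conclusion}\label{sec:conclusion}

In convex partially identified models, and in large samples also in regular nonlinear ones, a confidence set can be made robust to arbitrary misspecification without changing it in any sample that the model fits. In linear models, this can be combined with adaptation to the pattern of violations, with estimated covariance, or with a critical value below the least favorable one.

The results are less general than those of \citet{AK24} in one respect: they require a finite-dimensional reduced form that is estimated without reference to $\theta$. For nonlinear models, I have also treated only the normal experiment. Extending Theorem \ref{thm:asy} to such models, and finding an adaptive version that runs in polynomial time, remain open.

\appendix
\section{Proofs for Section \ref{sec:general}}\label{app:general}

In Appendices \ref{app:general}--\ref{app:spend}, choose coordinates such that $\Sigma=I$, except in the proof of Theorem \ref{thm:limits}(b). The normal densities satisfy
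\begin{equation}\label{eq:lr}
f_\mu(y)/f_{m_0}(y)=\exp\bigl(\ip{\mu-m_0}{y-m_0}-\|\mu-m_0\|^2/2\bigr).
\end{equation}
If $K$ is closed and convex, $m_0$ is the projection of $\mu$ onto $K$, and $t=\|\mu-m_0\|$, the inner product is nonpositive on $K$. Hence
\begin{equation}\label{eq:tilt}
\Pr\nolimits_\mu(Y\in E)\le e^{-t^2/2}\Pr\nolimits_{m_0}(Y\in E)\qquad\text{for measurable }E\subseteq K.
\end{equation}

\paragraph{Proof of Lemma \ref{lem:kappa}.}
Let $m_0\in C_\theta$ be nearest in $K$ to $x\notin K$, and set $e=(x-m_0)/\|x-m_0\|$.

(a) By Assumption \ref{as:1}, the open ball with center $m_0+\rho e$ and radius $\rho$ misses $K$. Points of the concentric open ball of radius $\rho-\bar c$ are more than $\bar c$ away from $K$. If $Y$ is such a point, then $Y\notin K$ and $\theta\notin CS_0$. Let $\pi_\rho$ be the probability of this ball under $m_0$. As the total error is at most $\alpha$, the left side of \eqref{eq:kappa} is at most $\alpha-\pi_\rho$. The balls increase to the half-space $\{y:\ip{e}{y-m_0}>\bar c\}$, which takes their place if $\rho=\infty$.

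(b) The half-space $H=\{y:\ip{e}{y-m_0}\le0\}$ contains $K$. Reflection in its boundary preserves $N(m_0,I)$ and moves each point of $H$ weakly away from each point of $C_\theta$. It therefore maps the part of the rejection region inside $H$ into the part outside, up to a null set. Thus
\begin{equation}\label{eq:reflect}
\Pr\nolimits_{m_0}(Y\in K,\ \theta\notin CS_0)\le\tfrac12\Pr\nolimits_{m_0}(\theta\notin CS_0).
\end{equation}

\paragraph{Proof of Theorem \ref{thm:general}.}
Let $\theta\in\Theta^*(\mu)$. If $\mu\in K$, then $\mu\in C_\theta$, and coverage follows from $CS_0\subseteq CS_{MA}$. Otherwise, there is $m_0\in C_\theta$ with $t=\|\mu-m_0\|=d(\mu,K)>0$. If $\|Y-\mu\|\le b$ and $Y\notin K$, then $\theta\in\hat\Theta[b]\subseteq CS_{MA}$. Hence
\[
\Pr\nolimits_\mu(\theta\notin CS_{MA})\le\beta+\Pr\nolimits_\mu(Y\in K,\ \|Y-\mu\|\le b,\ \theta\notin CS_0).
\]
On the last event, $t\le b$ and so $\|Y-m_0\|\le2b$. By Assumption \ref{as:1}, the exponent in \eqref{eq:lr} is then at most $2tb^2/\rho-t^2/2\le2b^4/\rho^2$. Now \eqref{eq:kappa} and \eqref{eq:budget} bound the display by $\alpha$.

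With $\beta=\Phi(-\bar c)/2$ and $\kappa$ from Lemma \ref{lem:kappa}(a), the left side of \eqref{eq:budget} tends to $\alpha-\Phi(-\bar c)/2$ as $\rho\to\infty$. This gives the threshold.

The upper inclusion holds because $d(Y,C_\theta)\le\bar c$ implies $\theta\in\hat\Theta[\bar c]$. The lower one is immediate if $Y\notin K$. If $Y\in K$ and $\theta\in\Theta^*(m)$, then
\[
d(Y,C_\theta)\le\|Y-m\|+d(m,K)\le2\|Y-m\|.
\]
For convex $K$, the projection $\Pi$ is nonexpansive, so $d(Y,C_\theta)\le\|\Pi Y-\Pi m\|\le\|Y-m\|$. \qed

\paragraph{Proof of Remark \ref{rem:qlr}.}
Let $\theta\in\Theta^*(m)$ and $v=\Pi Y-\Pi m$. Since $\Pi m\in C_\theta$ and $\ip{m-\Pi m}{v}\le0$,
\[
d(Y,C_\theta)^2-d(Y,K)^2\le2\ip{Y-\Pi m}{v}-\|v\|^2\le2\ip{Y-m}{v}-\|v\|^2\le\|Y-m\|^2 .
\]
So the set contains $\hat\Theta[b]$. Conversely, $\|Y-w\|^2\ge\|Y-\Pi Y\|^2+\|\Pi Y-w\|^2$ for $w\in K$. Every $\theta$ in the set therefore has $d(\Pi Y,C_\theta)\le b$, and $\|\Pi Y-\Pi\mu\|\le\|Y-\mu\|$. \qed

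\paragraph{Proof of Theorem \ref{thm:limits}.}
(a) As $K$ is closed and nonconvex with dense interior, some segment between interior points $y_1,y_2$ contains a point $\mu\notin K$. Let $t=d(\mu,K)$. For small $\alpha$, there are balls $E_i\subseteq K$ centered at $y_i$, of radius at most $t/4$, with $\Pr_\mu(Y\in E_i)=\alpha e^{t^2/8}$.

For each $\theta\in K$, some $i=i(\theta)$ satisfies $\ip{y_i-\mu}{\theta-\mu}\le0$. Put $s=\|\theta-\mu\|\ge t$. On $E_{i(\theta)}$,
\[
\log(f_\theta/f_\mu)\le ts/4-s^2/2\le-t^2/4 .
\]
Hence $\Pr_\theta(Y\in E_{i(\theta)})\le\alpha e^{-t^2/8}$, and $\|y-\theta\|>\|y-\mu\|\ge t$ on $E_{i(\theta)}$. Let $CS_0$ exclude $\theta$ if $Y\in E_{i(\theta)}$ or if $\|Y-\theta\|>\bar c$, where $\Pr(\chi^2_k>\bar c^2)=\alpha(1-e^{-t^2/8})$. This set is conventional with $\underline c=\min\{t,\bar c\}$. Under $\mu$, it excludes any given $\theta$ jointly with $Y\in K$ with probability at least $\alpha e^{t^2/8}$.

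(b) Let $Y_L=\sigma_L(Z_1+c/2)$ and $Y_U=\sigma_U(Z_2-c/2)$ for correlated standard normal $(Z_1,Z_2)$. Then $\theta^\circ=0$, and it is excluded if $Z_1>c/2$ and $Y_L\le Y_U$. As $\sigma_L/\sigma_U\to0$, the probability of this event tends to $\Pr(Z_1>c/2,\ Z_2>c/2)$. That tends to $1-\Phi(c/2)$ as the correlation tends to $1$. \qed

\section{Proof of Theorem \ref{thm:linear}}\label{app:linear}

Step 1 reproves the validity of the RCC test by the conditioning argument of \citet{CS23}, in a form that allows truncation. Step 2 bounds the error of a face test, Step 3 adds up the errors, and Step 4 verifies the inclusions.

\paragraph{Step 1: Conditioning on rays.}
Let $B$ be a polyhedron, $m\in B$, and $Y\sim N(m,I)$. To each pair $(q,u)$ that arises in the definition of $p(\cdot\,;B)$, attach the ray $\{q+xu:x>-\tau\}$, with $\tau=0$ if $r\ge2$. The outer parts $x>0$ partition $\R^k\setminus B$, and the inner parts $x\le0$ lie in $B$.

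The inner parts are disjoint as well. If $-\tau<x\le0$, the ball with center $q+xu$ and radius $|x|$ lies, except for $q$, in the interior of a larger ball contained in $B$. So $q$ is the unique boundary point of $B$ nearest to $q+xu$, and $u$ is the unique unit outer normal at $q$.

On the rays that belong to a given face, Lebesgue measure is $x^{r-1}\,dx\,du\,dq$, with counting measure for $u$ if $r=1$. Given the ray, $x$ thus has density proportional to
\[
x^{r-1}e^{-x^2/2}\cdot e^{-x\ip{u}{q-m}},\qquad x>-\tau .
\]
The second factor is nonincreasing because $\ip{u}{q-m}\ge0$. It stays so if multiplied by the indicator of an initial segment of the ray. In either case, $x$ is stochastically smaller than under the density proportional to the first factor. On the outer part, $p$ is the upper tail probability of that density, and on the inner part $p=1$. It follows that, for $\gamma<1$,
\begin{equation}\label{eq:ray}
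\Pr\bigl(p(Y;B)\le\gamma\mid Y\text{ lies in a given initial segment of a ray}\bigr)\le\gamma ,
\end{equation}
where the segment may be the whole ray.

Points on no ray have $p=1$. A closed half-space $H\supseteq B$ meets each ray in an initial segment. Integrating \eqref{eq:ray} gives
\begin{equation}\label{eq:half}
\Pr(p(Y;B)\le\gamma)\le\gamma,\qquad \Pr(p(Y;B)\le\gamma,\ Y\in H)\le\gamma\Pr(Y\in H).
\end{equation}
Take $B=C_\theta$ and let $H$ support $K$ at $m$. Then $\Pr(Y\in H)=1/2$, so the RCC set admits $\kappa=1/2$. The default constants satisfy \eqref{eq:budget2} because $\frac34(2\Phi(1)-1)>.51$. For any other conventional set, Lemma \ref{lem:kappa}(a) gives $\kappa<1$, so that large $a$ and small $\beta$ will do.

\paragraph{Step 2: Error of a face test.}
Let $G$ be a proper face and $B=B_1+\Lambda_G$, where $B_1$ is a polyhedron in the affine hull of $G$. Let $\mu=m_0+\lambda$ with $m_0\in B_1$ and $\lambda\in\Lambda_G$, and set $t=\|\lambda\|$. I claim that
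\begin{equation}\label{eq:face}
\Pr\nolimits_\mu\bigl(p(Y;B)\le\alpha_G(Y)\bigr)\le\alpha-(\alpha-\beta)(2\Phi(a)-1)e^{-t^2/2}.
\end{equation}

The span $L_2$ of $\Lambda_G$ is the orthogonal complement of the directions of $G$. Hence $B$ is the product of $B_1$ and $\Lambda_G$, and $\alpha_G(y)$ depends only on $y_2=y-y_G\in L_2$. Consider a ray of $B$ with direction $u=(u_1,u_2)$.
\begin{itemize}
\item If $u_2=0$, then $\alpha_G$ is constant on the ray.
\item If $u_2\ne0$, then $u_2$ is an outer normal of $\Lambda_G$ in $L_2$. On the outer part, $y_2\notin\Lambda_G$ and so $\alpha_G=\beta$.
\end{itemize}
In both cases, $\alpha_G$ equals a constant $\gamma$ on the outer part and is at least $\gamma$ on the entire ray. Since $p=1$ on the inner part, \eqref{eq:ray} shows that the left side of \eqref{eq:face} is at most
\[
E_\mu\,\alpha_G(Y)=\alpha-(\alpha-\beta)\Pr\nolimits_\mu(\delta_G(Y)<a).
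\]

As $K$ has an interior point, $\Lambda_G$ contains no line. So there is a unit vector $e\in L_2$ with $\ip{e}{\cdot}\ge0$ on $\Lambda_G$, and $\delta_G(y)\le|\ip{e}{y_2}|$. The variable $\ip{e}{Y-Y_G}$ is $N(s,1)$ with $|s|\le t$. Therefore
\[
\Pr\nolimits_\mu(\delta_G(Y)<a)\ge e^{-s^2/2}\int_{-a}^a\cosh(sx)\phi(x)\,dx\ge e^{-t^2/2}(2\Phi(a)-1),
\]
which proves \eqref{eq:face}.

\paragraph{Step 3: Coverage.}
Let $\theta\in\Theta^*(\mu)$. If $\mu\in K$, then $CS_0$ already covers. Otherwise, $m_0=\Pi\mu\in C_\theta$ lies in the relative interior of a proper face $G$, and $\mu-m_0\in\Lambda_G$. Noncoverage implies
\[
\{Y\in K,\ \theta\notin CS_0\}\quad\text{or}\quad\{p(Y;N_{\theta,G})<\alpha_G(Y)\}.
\]
By \eqref{eq:tilt} and \eqref{eq:kappa}, the first event has probability at most $\kappa\alpha e^{-t^2/2}$, where $t=\|\mu-m_0\|$. Adding \eqref{eq:face} and using \eqref{eq:budget2} gives at most $\alpha$. For $\mu\notin K$, this argument used no property of $CS_0$ other than \eqref{eq:kappa}.

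\paragraph{Step 4: Inclusions.}
We have $\theta\in\hat\Theta[c]$ if and only if $d(Y,N_{\theta,G})\le c$ for some face $G$, possibly $K$. By \eqref{eq:pbounds}, a face test accepts if this distance is at most $z_\alpha$ and rejects if it exceeds $b$. Together with the bounds on $CS_0$, this proves the upper inclusion in (ii) and, for $Y\notin K$, the lower one. For $Y\in K$, the lower one follows as in Theorem \ref{thm:general}.

Under the premise of (iii), every cell other than that of $G$, including $K$ itself, is farther than $\max\{b,\bar c\}$ from $Y$. So $CS_0$ is empty and all other face tests reject. Moreover, $\delta=\delta_G(Y)\ge a$, so the test for $G$ has level $\alpha$. Because $Y-Y_G$ is in the relative interior of $\Lambda_G$, this test has the same $x$ and $r$ as the benchmark test. If $r=1$, its $\tau$ is $\min\{\tau_1,\delta\}$, where $\tau_1$ is the benchmark value. The benchmark $p$-value $p_1$ therefore satisfies $p_1\le p(Y;N_{\theta,G})\le p_1/\Phi(\delta)$, which is (iii). \qed

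\section{Proof of Theorem \ref{thm:spend}}\label{app:spend}

Translation by $A\theta$ preserves $K$ and each of its faces, so it suffices to consider $\theta=0$. Let $h(\mu,c)=\Pr_\mu(d(Y,C)>c)$. This function is jointly continuous for $c>0$, and $c_0>0$ because $\Pr_0(Y\notin C)\ge1/2$. Since $C$ is a convex cone,
\begin{equation}\label{eq:mono}
h(\mu+\mu',c)\le h(\mu,c)\qquad\text{for }\mu'\in C .
\end{equation}

\paragraph{Step 1: Misspecification.}
For $c$ close to $c_0$, we have $h(0,c)\le1.02\alpha$. By \eqref{eq:reflect} and \eqref{eq:mono}, condition \eqref{eq:kappa} holds with $\kappa=.51$, and so does \eqref{eq:budget2}. Step 3 of Appendix \ref{app:linear} gives coverage for all $\mu\notin K$.

\paragraph{Step 2: Correct specification.}
The procedure is invariant under translations in $L=C\cap(-C)$, so consider $\mu\in C\cap L^\perp$.

First let $\|\mu\|\ge1$. The closed convex set $S=\{y:d(y,C)\le c_0\}$ has nonempty interior and recession cone $C$. For $\mu\in C\setminus L$, the set $S-\mu$ therefore strictly contains $S$, and $h(\mu,c_0)<\alpha$. By compactness, $h(\mu,c)<\alpha$ for all unit vectors $\mu\in C\cap L^\perp$ and all $c$ near $c_0$. By \eqref{eq:mono}, this extends to $\|\mu\|\ge1$.

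Now let $\|\mu\|\le1$. As $K$ is a convex cone other than $\R^k$, there is $\lambda$ with $\Pi\lambda=0$ and $\|\lambda\|>c_0+z_\alpha$. Let $E$ be the ball of radius $z_\alpha$ around $\lambda$. It is farther than $c_0$ from $K$. Also, $\lambda\in N_{0,G}$ for a proper face $G$, and by \eqref{eq:pbounds} the test for this face accepts on $E$. For $c\le c_0$, noncoverage thus has probability at most $h(\mu,c)-\Pr_\mu(Y\in E)$. At $c=c_0$, this is strictly below $\alpha$ on the compact set of $\mu$ considered. By continuity, it remains so for $c$ slightly below $c_0$. \qed

\section{Proof of Theorem \ref{thm:asy}}\label{app:asy}

Write $p(y;B,V)$ for the $p$-value in the metric of a covariance matrix $V$. It is invariant under invertible affine maps applied jointly to $(y,B,V)$. I use the bound of \citet{Hoffman52}: for each matrix $M$, there is a constant $H_M$ such that the Euclidean distance from $x$ to any nonempty set $\{y:My\le h\}$ is at most $H_M|(Mx-h)_+|$.

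\paragraph{Step 1: Semicontinuity.}
Fix $M$, and let $B(h)=\{y:My\le h\}$ for vectors $h$ with entries in $[0,\infty]$. Let $h_n\to h$ and let $V$ be positive definite. I claim that, for almost every $y$ and all sequences $(y_n,V_n)\to(y,V)$,
\begin{equation}\label{eq:lsc}
\liminf_n p(y_n;B(h_n),V_n)\ge p(y;B(h),V).
\end{equation}
Almost every $y\in B(h)$ satisfies all constraints with nonzero rows strictly, and then $y_n\in B(h_n)$ eventually. So let $y\notin B(h)$.

By Hoffman's bound, every point of $B(h)$ is a limit of points of $B(h_n)$. Conversely, all such limits lie in $B(h)$. Hence the projections, distances, and normals converge: $(q_n,x_n,u_n)\to(q,x,u)$. Eventually, the active set at $q_n$ is a subset of the active set $J$ at $q$, which has rank $r$. Suppose that a subset $J'$ of smaller rank is the active set infinitely often. Then $V^{-1}(y-q)$ lies in the row space of $M_{J'}$, so that
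\[
y\in\{w:M_Jw=h_J\}+V\operatorname{row}(M_{J'}).
\]
This is one of finitely many affine subspaces of dimension below $k$. Off their union, $r_n=r$ eventually. If $r=1$, inscribed balls pass to the limit, so $\limsup\tau_n\le\tau$. This proves \eqref{eq:lsc}.

Below, \eqref{eq:lsc} is combined with the Skorokhod representation and Fatou's lemma. This bounds limiting rejection probabilities by their Gaussian counterparts, with weak in place of strict inequalities. The bounds in Appendix \ref{app:linear} were stated in that form.

\paragraph{Step 2: Subsequences.}
Take any $P_n\in\mathcal P$ and $\theta_n\in\Theta^*(P_n)$. It suffices to bound noncoverage along a further subsequence of any subsequence. Write $\mu_n=m_n+\Sigma_n\nu_n$, where $m_n=\Pi\mu_n\in C_{\theta_n}$. The vectors $\mu_n$ and $\nu_n$ are bounded. We may assume the following:
\begin{itemize}
\item $(\mu_n,\Sigma_n,\Omega_n)$ converges, with $\Sigma_n\to\Sigma$ and $\Omega_n\to\Omega$.
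\item $m_n$ lies in the relative interior of a fixed face $G$. Then $\nu_n\in\Gamma$, the Euclidean normal cone of $G$.
\item $t_n=(n\nu_n'\Sigma_n\nu_n)^{1/2}\to t\in[0,\infty]$, and the right-hand sides of all rescaled polyhedra below converge in $[0,\infty]$.
\end{itemize}
The moment bound and continuity of the projection in $(\mu,\Sigma)$ give $\hat\Sigma\to_p\Sigma$, $\hat\nu-\nu_n\to_p0$, and $\hat\Omega\to_p\Omega$. Lyapunov's theorem gives
\begin{align*}
\xi_n&\equiv\sqrt n(\bar W-m_n-\hat\Sigma\nu_n)\\
&=\frac1{\sqrt n}\sum_{i=1}^n\Bigl[(W_i-\mu_n)\{1-\nu_n'(W_i-\mu_n)\}+\Sigma_n\nu_n\Bigr]+o_p(1)\ \to_d\ \xi\sim N(0,\Omega).
\end{align*}
Set $X_n=\sqrt n(\bar W-m_n)$. The conventional $p$-value is $\hat p_0=p(X_n;\sqrt n(C_{\theta_n}-m_n),\hat\Sigma)$. If $G=K$, then $\nu_n=0$, and \eqref{eq:lsc} and \eqref{eq:half} give $\limsup P_n(\hat p_0<\alpha)\le\alpha$.

Now let $G$ be proper. Noncoverage implies $E_{1n}=\{\bar W\in K,\ \hat p_0<\alpha\}$ or $E_{2n}=\{\hat p_G<\hat\alpha_G\}$, where $\hat p_G$ and $\hat\alpha_G$ are the feasible $p$-value and level for $G$. The polyhedron tested by $\hat p_G$ is $(C_{\theta_n}\cap G)+\hat\Sigma\Gamma$, which is random. To remove the randomness, let $L_1$ be the direction space of $G$ and $L_2=\operatorname{span}\Gamma$. Define $T_S(x_1+x_2)=x_1+Sx_2$ for $x_i\in L_i$. This map is invertible for positive definite $S$ and continuous in $S$. With $\hat T=T_{\hat\Sigma}$,
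\[
\hat p_G=p\bigl(\hat T^{-1}\xi_n;\,B_n,\,\hat T^{-1}\hat\Omega(\hat T^{-1})'\bigr),\qquad B_n=\sqrt n\bigl((C_{\theta_n}\cap G)-m_n\bigr)+\sqrt n(\Gamma-\nu_n).
\]
The polyhedra $B_n$ are nonrandom, contain $0$, and share one constraint matrix. Step 1 therefore applies, with limit $p(\xi;T_\Sigma B_\infty,\Omega)$ and $0\in B_\infty$.

\paragraph{Step 3: Distant misspecification.}
Let $t=\infty$. The event $\bar W\in K$ requires $\bar W$ to be at least $t_n$ standard errors from $\mu_n$, so $P_n(E_{1n})\to0$. Since $\hat\alpha_G\le\alpha$, \eqref{eq:half} gives $\limsup P_n(E_{2n})\le\alpha$.

\paragraph{Step 4: Local misspecification.}
Let $t<\infty$. Then $\nu_n\to0$ and $\Omega=\Sigma$. We may assume that $\sqrt n\nu_n\to\bar\nu\in\Gamma$, so that $X_n\to_d X=\xi+\Sigma\bar\nu$.

Choose a nonzero $\gamma\in\Gamma$ of which $\bar\nu$ is a nonnegative multiple, and let $H=\{x:\gamma'x\le0\}$. This half-space contains $\sqrt n(K-m_n)$ for all $n$, and hence the limit $C_\infty$ of $\sqrt n(C_{\theta_n}-m_n)$. The projection of $\Sigma\bar\nu$ onto $H$ is $0\in C_\infty$, at distance $t$. By Step 1, then \eqref{eq:tilt} applied to $H$, and then \eqref{eq:half},
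\[
\limsup P_n(E_{1n})\le\Pr\bigl(X\in H,\ p(X;C_\infty,\Sigma)\le\alpha\bigr)\le\tfrac{\alpha}{2}e^{-t^2/2}.
\]

Next, $T_\Sigma B_\infty+\Sigma\bar\nu=B_1+\Sigma\Gamma$ for a polyhedron $B_1\subseteq L_1$ that contains $0$. This is the setting of \eqref{eq:face}, with the origin moved to $m_n$. The feasible depth is a continuous function of $(X_n,\hat\Sigma)$, and the level is upper semicontinuous in the depth. Thus
\[
\limsup P_n(E_{2n})\le\alpha-\tfrac34\alpha(2\Phi(1)-1)e^{-t^2/2}.
\]
The two bounds add up to at most $\alpha$, which proves the coverage claim.

\paragraph{Step 5: Rate.}
Let $\hat\Pi$ be the projection onto $K$ in the metric of $\hat\Sigma$. The feasible set contains $\Theta_I(\hat\Pi\bar W)$. By \eqref{eq:pbounds}, each of its elements lies in $\Theta_I(\hat\Pi m)$ for some $m$ with $|m-\bar W|=O_P(n^{-1/2})$, uniformly over elements. Since $\hat\Pi(m_n+\hat\Sigma\nu_n)=m_n$, $\hat\Pi$ is nonexpansive in its metric, and $\xi_n=O_P(1)$, all these points $\hat\Pi m$, as well as $\hat\Pi\bar W$, are within $O_P(n^{-1/2})$ of $m_n$. If the graph of the model is a polyhedron, Hoffman's bound makes $\Theta_I(\cdot)$ Lipschitz on $K$ in Hausdorff distance. As $\Theta^*(P_n)=\Theta_I(m_n)$, the claim follows. \qed

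\end{document}
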